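\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{topsep=2pt,noitemsep,label=\normalfont(\arabic*)}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
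\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sSpec}{sSpec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}

\title[Bosonic quotients]{The bosonic quotient problem for algebraic superstacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the problem, raised by Codogni and Viviani, of extending the bosonic quotient beyond Deligne--Mumford superstacks. An algebraic superstack over $\bZ[1/2]$ has purely even stabilizers if and only if it, and every superstack representable over it, admits a bosonic quotient. The moduli superstack of super Riemann surfaces of genus $g$ admits one exactly when $g\neq 1$. Finally, the existence of a bosonic quotient is undecidable, already for superstacks with one point and finite diagonal. The obstruction comes from connections that odd automorphisms induce on even vector bundles.
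\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two ways to turn a superscheme $X$ into an ordinary scheme. Setting the odd functions to zero gives the bosonic reduction $X_{\bos}$, and keeping only the even functions gives the bosonic quotient $X_{\ev}$. The second construction remembers the products of odd coordinates, and every morphism from $X$ to an ordinary scheme factors uniquely through it. This makes it useful in moduli theory. For instance, Codogni and Viviani study the period map of super Riemann surfaces on the bosonic quotient of their moduli superstack \cite{CV19}.

The bosonic reduction extends to all superstacks \cite{CV19,BH25,Dan26}. Much less is known about the bosonic quotient. Codogni and Viviani constructed it for complex Deligne--Mumford superstacks, as a left adjoint to the inclusion of ordinary Deligne--Mumford stacks \cite[Theorem A]{CV19}, and Peng gave the algebraic version over $\bZ[1/2]$ \cite[Appendix A]{Pen26}. In the discussion after their Theorem A, Codogni and Viviani leave open the extension to superstacks that only have a smooth atlas. They point out that taking even parts does not commute with fibre products, so that it cannot simply be applied to a groupoid presentation. See also \cite[Example 4.2]{Pen26}. This rules out one construction, but it does not say whether a universal morphism to an ordinary stack exists. Superstacks that are not Deligne--Mumford now appear regularly, for example as moduli of sheaves and of prestable curves \cite{BH25,BHPR26}.

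In this article, we resolve the problem. A \emph{bosonic quotient} of an algebraic superstack $\cX$ is a morphism $\pi\colon\cX\to\cX_{\ev}$ that is initial among morphisms to ordinary algebraic stacks (Definition~\ref{def:quotient}). Our first result determines how far the theory extends.

\begin{maintheorem}\label{thm:main}
For an algebraic superstack $\cX$ over $\bZ[1/2]$, the following are equivalent.
\begin{enumerate}
\item The stabilizers of $\cX$ are purely even.
\item $\cX$ has a smooth presentation of relative odd dimension zero.
\item $\cX$ admits a bosonic quotient $\pi\colon\cX\to\cX_{\ev}$, and $\pi$ is representable.
\item Every algebraic superstack with a representable morphism to $\cX$ admits a bosonic quotient.
\end{enumerate}
When these hold, $\pi$ is an integral universal homeomorphism, and it remains a bosonic quotient after base change along any morphism of ordinary algebraic stacks. If, in addition, $\cX$ is locally of finite type over an ordinary scheme, then so is $\cX_{\ev}$, and $\pi$ is finite.
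\end{maintheorem}

In particular, the inclusion of algebraic stacks into algebraic superstacks has no left adjoint. The same is true in the complex analytic setting of \cite{CV19}. A smooth counterexample in both categories is $\bA^{0|1}\times B\bG_a^{0|2}$ (Example~\ref{ex:product} and Appendix~\ref{sec:analytic}).

An individual superstack with odd stabilizers may or may not have a bosonic quotient. Both possibilities occur among the algebraic moduli superstacks $\SM_g$ of unpunctured super Riemann surfaces over $\bC$, which are Deligne--Mumford only for $g\geq 2$.

\begin{maintheorem}\label{thm:moduli}
The superstack $\SM_g$ admits a bosonic quotient if and only if $g\neq 1$. The bosonic quotient of $\SM_0$ is $\Spec\bC$. In genus one, the component of even spin structures admits a bosonic quotient and the component of odd spin structures does not.
\end{maintheorem}

One might hope for a criterion that separates these two possibilities. Our last result shows that no such criterion can be effective.

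\begin{maintheorem}\label{thm:undecidable}
There is no algorithm that takes a finite-dimensional local $\bQ$-superalgebra $A$ with an action of $\bG_a^{0|1}$ and decides whether $[\sSpec(A\otimes\bC)/\bG_a^{0|1}]$ admits a bosonic quotient. This holds in both the algebraic and the complex analytic category.
\end{maintheorem}

The existence part of Theorem~\ref{thm:main} combines a slicing argument, of the kind used to characterize Deligne--Mumford stacks in \cite[Th\'eor\`eme 8.1]{LMB00} and \cite{BH25}, with the groupoid construction of \cite{CV19,Pen26}. The harder task is to exclude every possible quotient, since we put no finiteness or separation condition on it. We do this in three steps.
\begin{enumerate}
\item Combine an odd deformation of a point of $\cX$ with an odd infinitesimal symmetry of that deformation. We call the result an \emph{odd loop}. An ordinary stack only sees the product of the two odd parameters, so an odd loop induces a connection on every even vector bundle.
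\item Show that all connections coming from a single ordinary algebraic stack are solved in one finitely generated field extension. This is Proposition~\ref{prop:solutions}.
\item Construct even vector bundles on $\cX$ whose connections have no such common field of solutions.
\end{enumerate}

Several ingredients have precedents. It is well known that the odd automorphism of a super elliptic curve shifts the modular parameter by a multiple of the odd modulus \cite[Section 5.2]{Wit19}. The same action of $\bG_a^{0|1}$ on $\bA^{1|1}$ obstructs coarse moduli superspaces in \cite[Examples 4.3 and 4.15]{Pen26}. Theorem~\ref{thm:undecidable} uses a truncated form of the correspondence between Lie algebra representations and homological vector fields \cite{Vai97}, and it rests on an undecidability theorem of Bridson and Wilton \cite{BW15}.

Section~\ref{sec:basics} fixes our conventions. In Section~\ref{sec:loops}, we introduce odd loops and derive the obstruction. The three theorems are proved in Section~\ref{sec:proofs}. The two appendices contain a construction of Lie algebras needed for Theorem~\ref{thm:undecidable} and the changes required in the analytic category.

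\section{Basics on superstacks and bosonic quotients}\label{sec:basics}

This section collects the definitions and standard facts that we use. Our references are \cite{BHP23} for superschemes and \cite{BH25} for superstacks. All superrings are supercommutative $\bZ[1/2]$-algebras. The letters $\delta,\epsilon,\theta,\xi$ denote odd elements, and $\eta$ denotes an even element with $\eta^2=0$.

\subsection{Superschemes and superspaces}

For a superscheme $X$, the ordinary schemes $X_{\ev}$ and $X_{\bos}$ have the same topological space as $X$, with structure sheaves $\cO_{X,0}$ and $\cO_{X,0}/\cO_{X,1}^2$ respectively. Every local section of $\cO_{X,1}^2$ is locally nilpotent, so $X\to X_{\ev}$ is a universal homeomorphism. Both constructions extend to algebraic superspaces through \'etale presentations, and they produce ordinary algebraic spaces. We need the following result, earlier forms of which appear in \cite{CV19}, \cite[Proposition A.26]{BHP23} and \cite[Lemma 7.10]{MZ24}.

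\begin{lemma}[{\cite[Lemma A.1 and Corollary A.2]{Pen26}}]\label{lem:etale}
For every algebraic superspace $X$, the morphism $X\to X_{\ev}$ is integral, that is, affine and universally closed. If $X\to S$ is \'etale, then $X_{\ev}\to S_{\ev}$ is \'etale and $X\cong X_{\ev}\times_{S_{\ev}}S$.
\end{lemma}

A morphism $X\to S$ is smooth of relative dimension $m|n$ if, \'etale locally, it factors through an \'etale morphism to $\bA^{m|n}_S$. We call a smooth morphism \emph{even smooth} if $n=0$ at every point.

\begin{lemma}\label{lem:even_smooth}
Let $X\to S$ be an even smooth morphism of algebraic superspaces. Then $X_{\ev}\to S_{\ev}$ is smooth, $X\cong X_{\ev}\times_{S_{\ev}}S$, and
$$(X\times_ST)_{\ev}\cong X_{\ev}\times_{S_{\ev}}T_{\ev}$$
for every morphism $T\to S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:etale}, the assertions are \'etale local. The first two hold for \'etale morphisms and for $\bA^{m|0}_S\to S$, and they are stable under composition. They give $X\times_ST\cong X_{\ev}\times_{S_{\ev}}T$. The last assertion follows because the even part of $B_0\otimes_{A_0}C$ is $B_0\otimes_{A_0}C_0$ whenever $A_0$ and $B_0$ are ordinary rings.
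\end{proof}

\subsection{Superstacks}

An \emph{algebraic superstack} is a stack on the \'etale site of superschemes with representable diagonal and a smooth surjection from a superscheme. Representable always means representable by algebraic superspaces. As in the ordinary theory, the quotient of a smooth supergroupoid is algebraic, and a morphism of algebraic superstacks is representable exactly when it is faithful (see \cite[Section 3]{BH25}). The restriction of $\cX$ to ordinary schemes is the ordinary algebraic stack $\cX_{\bos}$.

An ordinary algebraic stack $\cY$ is regarded as a superstack by setting
\begin{equation}\label{eq:inclusion}
\cY(T)=\cY(T_{\ev}).
\end{equation}
By Lemma~\ref{lem:etale}, the \'etale sites of $T$ and $T_{\ev}$ agree. Hence \eqref{eq:inclusion} defines a stack, a smooth presentation of $\cY$ remains a presentation, and \eqref{eq:inclusion} also holds when $T$ is an algebraic superspace.

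\begin{definition}\label{def:quotient}
Let $\cX$ be an algebraic superstack. A morphism $\pi\colon\cX\to\cX_{\ev}$ to an ordinary algebraic stack is a \emph{bosonic quotient} if composition with $\pi$ gives an equivalence of groupoids
$$\Hom(\cX_{\ev},\cY)\longrightarrow\Hom(\cX,\cY)$$
for every ordinary algebraic stack $\cY$.
\end{definition}

An \emph{even vector bundle} on $\cX$ is a locally free sheaf of rank $r|0$, or equivalently a morphism $\cX\to B\GL_r$. If $\cX$ admits a bosonic quotient, then every even vector bundle is pulled back from $\cX_{\ev}$. Our non-existence proofs use nothing else. They therefore remain valid over a base field, or if $\cY$ is restricted to any class of algebraic stacks containing all the $B\GL_r$.

\subsection{Infinitesimal automorphisms}

Let $x\in\cX(T)$. Then $\Aut(x)$ is a group algebraic superspace, locally of finite type over $T$. Let $\omega_x$ be the pullback of $\Omega_{\Aut(x)/T}$ along the identity section. Its formation commutes with base change. If $T'$ is a $T$-superscheme and $T''\subseteq T'$ is defined by a square-zero ideal $I$, then
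\begin{equation}\label{eq:kernel}
\ker\bigl(\Aut(x)(T')\to\Aut(x)(T'')\bigr)=\Hom_{\cO_{T'}}(\omega_x|_{T'},I).
\end{equation}
Here homomorphisms preserve parity, and composition on the left corresponds to addition on the right.

For a geometric point $x$, the group $\Aut(x)$ is the \emph{stabilizer} of $x$. We say that it is \emph{purely even} if the odd part $\omega_{x,1}$ vanishes. By Nakayama's lemma and translation, this happens exactly when $\Aut(x)$ is an ordinary algebraic space.

\begin{example}\label{ex:BG}
Let $G$ be a connected smooth algebraic supergroup over $\bC$ whose Lie superalgebra is generated by its odd part. We claim that $BG\to\Spec\bC$ is a bosonic quotient. A morphism from $BG$ to an ordinary algebraic stack $\cY$ consists of an object $y\in\cY(\bC)$ and a homomorphism $\rho\colon G\to\Aut(y)$. The differential of $\rho$ at the identity kills the odd part, so it is zero. By translation, $d\rho$ vanishes identically. Since $G$ is smooth and connected and the characteristic is zero, $\rho$ is trivial. This proves the claim.
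\end{example}

\section{Odd loops and connections}\label{sec:loops}

\subsection{Odd loops}

Let $K$ be a field with a derivation $\partial$. We consider the two homomorphisms $a_\partial,b\colon K[\delta]\to K[\delta,\epsilon]$, where $b$ is the inclusion and
$$a_\partial(f+g\delta)=f+g\delta+\epsilon\delta\,\partial f\qquad(f,g\in K).$$
They agree modulo $\epsilon$.

\begin{definition}\label{def:loop}
Let $\cX$ be a superstack and let $x\in\cX(K)$. An \emph{odd loop at $x$ over $\partial$} consists of a deformation $\tilde x\in\cX(K[\delta])$ of $x$ and an isomorphism $\varphi\colon a_\partial^*\tilde x\to b^*\tilde x$ in $\cX(K[\delta,\epsilon])$ that reduces to the identity modulo $\epsilon$.
\end{definition}

Morphisms of superstacks carry odd loops to odd loops. The even parts of $K[\delta]$ and $K[\delta,\epsilon]$ are $K$ and $K[\eta]$, where $\eta=\epsilon\delta$, and $a_\partial$ restricts to $1+\eta\partial$ on $K$. By \eqref{eq:inclusion}, an odd loop at a point $y$ of an ordinary stack $\cY$ is therefore an isomorphism
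$$\varphi\colon(1+\eta\partial)^*y\longrightarrow b^*y\quad\text{in }\cY(K[\eta])$$
that reduces to the identity modulo $\eta$.

Take $\cY=B\GL_r$, so that $y$ is a $K$-vector space. Writing $\varphi(m\otimes1)=m+\eta\nabla m$, we obtain an additive operator $\nabla$ with
$$\nabla(fm)=(\partial f)m+f\nabla m.$$
Thus an odd loop at $x\in\cX(K)$ equips the fibre $E_x$ of every even vector bundle $E$ with an operator $\nabla^E$, which we call its \emph{connection}. When $\partial=0$, this is a $K$-linear endomorphism.

\subsection{A finiteness condition}

The next proposition says that a fibre of a smooth presentation solves all of these differential equations at once.

\begin{proposition}\label{prop:solutions}
Let $\cY$ be an ordinary algebraic stack, and let $\varphi_1,\dots,\varphi_n$ be odd loops at $y\in\cY(K)$ over derivations $\partial_1,\dots,\partial_n$. There exist a finitely generated field extension $F/K$ and derivations $D_i$ of $F$ extending $\partial_i$ with the following property. For every vector bundle $E$ on $\cY$, the space $E_y\otimes_KF$ has an $F$-basis that is killed by all the operators
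$$m\otimes f\longmapsto\nabla_i^Em\otimes f+m\otimes D_if.$$
\end{proposition}

\begin{proof}
Choose a smooth surjection $p\colon V\to\cY$ from a scheme. Then $P=\Spec K\times_{\cY}V$ is a nonempty smooth algebraic space over $K$. Choose an \'etale morphism $\Spec B\to P$ with $B$ a domain, and let $F$ be the fraction field of $B$. The morphism $\Spec F\to P$ is formally \'etale. It is given by the inclusion $K\subseteq F$, a point $v\in V(F)$, and an isomorphism $\alpha\colon y_F\to p(v)$.

We also write $b$ for the inclusion $F\to F[\eta]$. For each $i$, the triple
$$\bigl(1+\eta\partial_i\colon K\to F[\eta],\quad b^*v,\quad b^*\alpha\circ\varphi_i\bigr)$$
is an $F[\eta]$-point of $P$ that lifts the given $F$-point. By formal \'etaleness, it is induced by a homomorphism $a_i\colon F\to F[\eta]$ lifting the identity. Thus $a_i=1+\eta D_i$ for a derivation $D_i$ extending $\partial_i$, and
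\begin{equation}\label{eq:lift}
a_i^*v=b^*v,\qquad a_i^*\alpha=b^*\alpha\circ\varphi_i.
\end{equation}

Now let $E$ be a vector bundle on $\cY$. Choose a frame of $p^*E$ near the image of $v$. Pulling it back along $v$ and applying $\alpha^{-1}$ gives a basis of $E_y\otimes_KF$. By \eqref{eq:lift}, each basis vector $s$ satisfies $\varphi_i(a_i^*s)=b^*s$. If $s=\sum_jm_j\otimes f_j$, this reads
$$\sum_j(m_j+\eta\nabla^E_im_j)\otimes(f_j+\eta D_if_j)=\sum_jm_j\otimes f_j.$$
The coefficient of $\eta$ is the required equation.
\end{proof}

We will use this through two consequences. The proof of the second is the classical argument for the algebraic independence of exponentials; see \cite{Kol68}.

\begin{corollary}\label{cor:obstruction}
Let $\cX$ be an algebraic superstack that admits a bosonic quotient, and let $x\in\cX(K)$.
\begin{enumerate}
\item Fix $n$ odd loops at $x$ over the zero derivation. Then the dimension of the Lie subalgebra of $\End_K(E_x)$ generated by $\nabla_1^E,\dots,\nabla_n^E$ is bounded independently of the even vector bundle $E$.
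\item Fix an odd loop at $x$ over $\partial$. Let $L_1,L_2,\dots$ be an infinite sequence of even line bundles, and write $\nabla^{L_i}m_i=\lambda_im_i$ for generators $m_i$ of their fibres. Then some nontrivial finite $\bZ$-linear combination of the $\lambda_i$ equals $\partial f/f$ for some $f\in K^\times$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every even vector bundle comes from $\cX_{\ev}$. We apply Proposition~\ref{prop:solutions} to the images of the loops in $\cX_{\ev}$.

For (1), choose a basis of $E_x$, so that $\nabla_i^E$ becomes a matrix $M_i\in\mathfrak{gl}_r(K)$. The proposition gives $g\in\GL_r(F)$ with $D_ig+M_ig=0$ for all $i$. The pairs $(D,M)\in\Der_K(F)\times\mathfrak{gl}_r(K)$ with $Dg+Mg=0$ form a Lie algebra over $K$, because
$$[D+M,D'+M']=[D,D']+[M,M']$$
as operators on $F^r$. Hence the Lie algebra generated by the $M_i$ lies in the image of the $F$-linear map $D\mapsto-(Dg)g^{-1}$. Linearly independent elements of $\mathfrak{gl}_r(K)$ remain independent over $F$. So its dimension is at most $\dim_F\Der_K(F)$, which is finite and does not depend on $E$.

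For (2), the proposition gives $u_i\in F^\times$ with $Du_i=-\lambda_iu_i$. Since $F/K$ has finite transcendence degree, there is a nontrivial polynomial relation $\sum_\nu f_\nu u^\nu=0$ with $f_\nu\in K$. Choose one with the fewest terms, and scale it so that $f_\mu=1$ for some multi-index $\mu$. Applying $D+\mu\cdot\lambda$ gives
$$\sum_\nu\bigl(\partial f_\nu-((\nu-\mu)\cdot\lambda)f_\nu\bigr)u^\nu=0.$$
This relation has fewer terms, so all of its coefficients vanish. The original relation has at least two terms, and any $\nu\neq\mu$ with $f_\nu\neq0$ gives $(\nu-\mu)\cdot\lambda=\partial f_\nu/f_\nu$.
\end{proof}

\begin{example}\label{ex:product}
Let $k$ be a field of characteristic different from $2$, and let $\cX=\bA^{0|1}\times B\bG_a^{0|2}$ over $k$. This superstack is smooth and has finite diagonal, and its bosonic reduction is $\Spec k$. We claim that it has no bosonic quotient.

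Let $\xi$ and $\theta_1,\theta_2$ be the coordinates on $\bA^{0|1}$ and $\bG_a^{0|2}$. For any $M_1,M_2\in\mathfrak{gl}_r(k)$, the formula
$$(\theta_1,\theta_2)\longmapsto1+\theta_1\xi M_1+\theta_2\xi M_2$$
is a homomorphism to $\GL_r$ over $\bA^{0|1}$, since $\xi^2=0$. It defines an even vector bundle $E$ on $\cX$. For $i=1,2$, consider the point $\xi=\delta$ and its automorphism with $\theta_i=\epsilon$ and the other coordinate zero. These are odd loops at the origin over the zero derivation, and $\nabla^E_i=M_i$. In terms of matrix units, take
\begin{equation}\label{eq:matrices}
M_1=E_{12}+E_{23}+\dots+E_{r-2,r-1},\qquad M_2=E_{r-1,r}.
\end{equation}
Since $[M_1,E_{i,r}]=E_{i-1,r}$ for $2\leq i\leq r-1$, these generate a Lie algebra of dimension at least $r-1$. The claim follows from Corollary~\ref{cor:obstruction}(1). Note that for $k=\bC$, each of the two factors of $\cX$ has bosonic quotient $\Spec\bC$, by Example~\ref{ex:BG}.
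\end{example}

\section{Bosonic quotients of algebraic superstacks}\label{sec:proofs}

\subsection{Purely even stabilizers}

We begin with the existence part of Theorem~\ref{thm:main}. The first step removes the odd directions from the fibres of a presentation.

\begin{lemma}[{cf.\ \cite[Th\'eor\`eme 8.1]{LMB00}}]\label{lem:slice}
An algebraic superstack $\cX$ with purely even stabilizers admits an even smooth surjection from a superscheme.
\end{lemma}

\begin{proof}
Let $p\colon U\to\cX$ be a smooth surjection from a superscheme. The relative differentials of the base changes of $p$ descend to a locally free sheaf $\Omega_p$ on $U$, with a parity-preserving derivation $d\colon\cO_U\to\Omega_p$. Let $u\colon\Spec k\to U$ be a geometric point and set $x=p(u)$. The cotangent space of $U\times_{\cX}\Spec k$ at its canonical point is $u^*\Omega_p$. The fibre of
$$U\times_{\cX}\Spec k\longrightarrow U\times\Spec k$$
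over $u$ is $\Aut(x)$. Therefore $\omega_x$ is the quotient of $u^*\Omega_p$ by the span of the differentials of local functions on $U$.

Since $\omega_{x,1}=0$, there are odd functions $\xi_1,\dots,\xi_n$ near $u$ whose differentials form a basis of the odd part of $u^*\Omega_p$. The same then holds at every point of some open neighbourhood $U'$ of $u$. Let $W_u\subseteq U'$ be defined by $\xi_1=\dots=\xi_n=0$. It has the same topological space as $U'$.

Let $T\to\cX$ be a morphism from a superscheme. \'Etale locally on $U'\times_{\cX}T$, choose even functions $z_1,\dots,z_m$ whose differentials complete the $d\xi_i$ to a basis of the relative differentials. By the Jacobian criterion, $(z,\xi)$ is an \'etale morphism to $\bA_T^{m|n}$. So $z$ is an \'etale morphism from the corresponding part of $W_u\times_{\cX}T$ to $\bA_T^{m|0}$. Thus $W_u\to\cX$ is even smooth. The disjoint union of the $W_u$, over the points of $U$, is the desired presentation.
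\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem A]{CV19} and \cite[Appendix A]{Pen26}}]\label{prop:existence}
Let $U\to\cX$ be an even smooth surjection from a superscheme, and let $R=U\times_{\cX}U$. Then $R_{\ev}\rightrightarrows U_{\ev}$ is a smooth groupoid, and
$$\pi\colon\cX\longrightarrow\cX_{\ev}=[U_{\ev}/R_{\ev}]$$
is a bosonic quotient. It has all the properties stated at the end of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Both projections $R\to U$ are even smooth. By Lemma~\ref{lem:even_smooth}, both maps $R_{\ev}\to U_{\ev}$ are smooth, and
$$(R\times_U\dots\times_UR)_{\ev}\cong R_{\ev}\times_{U_{\ev}}\dots\times_{U_{\ev}}R_{\ev}$$
for any number of factors. So the groupoid structure passes to $R_{\ev}\rightrightarrows U_{\ev}$, and its quotient is an ordinary algebraic stack.

A morphism $\cX\to\cY$ is an object of $\cY(U)$ together with an isomorphism between its two pullbacks to $R$, subject to the cocycle condition on $R\times_UR$. If $\cY$ is ordinary, then \eqref{eq:inclusion} and the isomorphisms above identify the groupoid of these data with the corresponding groupoid for $R_{\ev}\rightrightarrows U_{\ev}$. Hence $\pi$ is a bosonic quotient.

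Lemma~\ref{lem:even_smooth} also gives $R\cong R_{\ev}\times_{U_{\ev}}U$ for either projection. Thus the base change of $\pi$ along $U_{\ev}\to\cX_{\ev}$ is $U\to U_{\ev}$. It follows that $\pi$ is an integral universal homeomorphism, and that the even part of $\pi_*\cO_{\cX}$ is $\cO_{\cX_{\ev}}$. The last property, together with affineness, is preserved by base change to any ordinary algebraic stack $\cY'$. A smooth presentation of $\cY'$ therefore pulls back to an even smooth presentation of $\cX\times_{\cX_{\ev}}\cY'$, and the construction above recovers $\cY'$ from it.

Finally, suppose that a superalgebra $A$ is generated over an ordinary ring by finitely many even elements $z_i$ and odd elements $\xi_j$. Then $A_0$ is generated by the $z_i$ and the $\xi_j\xi_l$, and $A_1$ is generated over $A_0$ by the $\xi_j$. This gives the finiteness assertions.
\end{proof}

\subsection{Odd stabilizers}

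For the converse, we construct a superstack resembling Example~\ref{ex:product} over any superstack with an odd infinitesimal automorphism. Such an automorphism need not generate a copy of $\bG_a^{0|1}$, so we first record how it composes with itself.

Let $S$ be an ordinary scheme, let $x\in\cX(S)$, and let $q\colon\omega_{x,1}\to\cO_S$ be a homomorphism. For an odd function $\theta$ on an $S$-superscheme $T$, let $e(\theta)\in\Aut(x)(T)$ correspond to $\theta q$ under \eqref{eq:kernel}. Similarly, a homomorphism $\gamma\colon\omega_{x,0}\to\cO_S$ and an even function $\eta$ of square zero give an automorphism $c(\eta)$ corresponding to $\eta\gamma$.

\begin{lemma}\label{lem:composition}
There is a homomorphism $\gamma$ such that
\begin{equation}\label{eq:composition}
e(\theta)e(\theta')=c(\theta\theta')e(\theta+\theta')\qquad\text{and}\qquad e(\theta)c(\eta)=c(\eta)e(\theta)
\end{equation}
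for all $T$ and all $\theta,\theta',\eta$. If $q$ is surjective and $e(\theta)$ is pulled back from $T_{\ev}$, then $\theta=0$.
\end{lemma}

\begin{proof}
It suffices to check the identities in the universal cases. Over $S[\theta,\theta']$, the element $e(\theta)e(\theta')e(\theta+\theta')^{-1}$ is trivial modulo $\theta\theta'$, by the additivity in \eqref{eq:kernel}. Applying \eqref{eq:kernel} to the ideal $(\theta\theta')$ defines $\gamma$ and gives the first identity.

Now work over $S[\theta_1,\theta_2,\theta_3]$. We compute $e(\theta_1)e(\theta_2)e(\theta_3)$ with its two bracketings and cancel $e(\theta_1+\theta_2+\theta_3)$. This yields
$$c(\theta_1\theta_2)\,c(\theta_1\theta_3+\theta_2\theta_3)=e(\theta_1)c(\theta_2\theta_3)e(\theta_1)^{-1}\,c(\theta_1\theta_2+\theta_1\theta_3).$$
The products $\theta_i\theta_j$ generate a square-zero ideal, so $c$ is additive on them. Hence $e(\theta_1)$ commutes with $c(\theta_2\theta_3)$. Over $S[\theta,\eta]$, the commutator of $e(\theta)$ and $c(\eta)$ is trivial modulo $\theta\eta$, so it is given by a homomorphism $\omega_x\to\theta\eta\,\cO_S$. This homomorphism vanishes after the injective substitution $\theta\mapsto\theta_1$, $\eta\mapsto\theta_2\theta_3$. The second identity follows.

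If $e(\theta)$ is pulled back from $T_{\ev}$, then it is fixed by the parity involution of $T$. So $e(\theta)=e(-\theta)$, and \eqref{eq:composition} gives $e(2\theta)=e(\theta)e(-\theta)=1$. By \eqref{eq:kernel}, we have $2\theta q=0$. When $q$ is surjective, this forces $\theta=0$.
\end{proof}

\begin{proposition}\label{prop:converse}
Suppose that some stabilizer of $\cX$ is not purely even. Then there is a representable morphism $\cZ\to\cX$ such that $\cZ$ has no bosonic quotient.
\end{proposition}

\begin{proof}
Let $\cN$ be the stack on ordinary schemes that classifies pairs $(x,q)$ as above with $q$ surjective. It is open in the relative spectrum of $\operatorname{Sym}(\omega_{x,1})$ over $\cX_{\bos}$, so it is an ordinary algebraic stack. It is nonempty by assumption. An isomorphism $u\colon x\to x'$ belongs to $\cN$ exactly when it intertwines the two automorphisms $e(\epsilon)$. In particular, $c(\eta)$ belongs to $\cN$ by \eqref{eq:composition}.

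Choose a smooth surjection $V\to\cN$ from a scheme, and set $R_0=V\times_{\cN}V$. Consider the morphism
$$R=R_0\times\bA^{0|1}\longrightarrow V\times_{\cX}V,\qquad(u,\theta)\longmapsto u\circ e(\theta).$$
We claim that it is a monomorphism. Every $T$-point of $R_0$ factors through $T_{\ev}$. So if $ue(\theta)=u'e(\theta')$, then \eqref{eq:composition} shows that $e(\theta-\theta')$ is pulled back from $T_{\ev}$. Lemma~\ref{lem:composition} gives $\theta=\theta'$, and then $u=u'$.

For composable arrows, we have
$$ue(\theta)\circ u'e(\theta')=uu'c(\theta\theta')\,e(\theta+\theta'),\qquad(ue(\theta))^{-1}=u^{-1}e(-\theta).$$
Hence $R\rightrightarrows V$ is a subgroupoid of $V\times_{\cX}V\rightrightarrows V$, and the coordinate $\theta$ is additive under composition. Its source and target maps are smooth, because they factor through those of $R_0$. Thus $[V/R]$ is an algebraic superstack with a faithful morphism to $\cX$. Set
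$$\cZ=[V/R]\times\sSpec\bigl(\bZ[1/2][\xi_1,\xi_2]/(\xi_1\xi_2)\bigr).$$
This is representable over $\cX$.

For integer matrices $M_1,M_2$, the assignment $(u,\theta)\mapsto1+\theta(\xi_1M_1+\xi_2M_2)$ is multiplicative, because all products $\xi_i\xi_j$ vanish. It defines an even vector bundle $E$ on $\cZ$. Choose a point $v\in V(K)$ with values in a field. For $i=1,2$, deform the point $(v,0)$ of $\cZ$ by setting $\xi_i=\delta$, and take the automorphism $e(\epsilon)$ of this deformation. We obtain two odd loops over the zero derivation with $\nabla_i^E=M_i$. The matrices \eqref{eq:matrices} and Corollary~\ref{cor:obstruction}(1) show that $\cZ$ has no bosonic quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:slice} gives (1)$\implies$(2). Proposition~\ref{prop:existence} gives (2)$\implies$(3) and the final assertions. A representable morphism is injective on automorphisms over $k[\epsilon]$. By \eqref{eq:kernel}, its source has purely even stabilizers whenever its target does. This gives (3)$\implies$(1) and, combined with (1)$\implies$(3), also (1)$\implies$(4). Finally, (4)$\implies$(1) is Proposition~\ref{prop:converse}.
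\end{proof}

\subsection{Moduli of super Riemann surfaces}

From now on, we work over $\bC$. An object of $\SM_g(T)$ is a smooth proper morphism $X\to T$ of algebraic superspaces, of relative dimension $1|1$ and with connected fibres of genus $g$, together with a superconformal structure. The latter is a subbundle $\mathcal D\subseteq\mathcal T_{X/T}$ of rank $0|1$ such that the bracket induces an isomorphism $\mathcal D^{\otimes2}\cong\mathcal T_{X/T}/\mathcal D$. After enough Neveu--Schwarz punctures are added, the moduli superstack is Deligne--Mumford \cite[Theorem A]{FKP23}. Forgetting the punctures is representable, smooth and surjective, so $\SM_g$ is algebraic for every $g$.

We now construct an odd loop in genus one. It is an algebraic form of the shift of the modular parameter described in \cite[Section 5.2]{Wit19}.

\begin{lemma}\label{lem:elliptic_loop}
Let $K/\bC$ be a field extension with a $\bC$-linear derivation $\partial$. Let $C$ be an elliptic curve over $K$, and let $v$ be a nonzero global vector field on $C/K$. Let $x\in\SM_1(K)$ be $C\times\bA^{0|1}$, with the superconformal structure generated by $D=\partial_\theta+\theta v$. Then there is an odd loop at $x$ over $\partial$.
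\end{lemma}

\begin{proof}
All brackets below are supercommutators. For a local function $f$ on $C$, define
$$S_f=f(\partial_\theta-\theta v),\qquad L_f=fv+\tfrac12v(f)\,\theta\partial_\theta.$$
From $[S_1,D]=0$ and $S_1^2=-v$, we get
\begin{equation}\label{eq:brackets}
[S_f,D]=\theta v(f)D,\qquad[S_f,S_1]=-2L_f.
\end{equation}

Cover $C$ by two affine opens $U_1,U_2$. By smoothness, $\partial$ lifts to a derivation $\partial_i$ of $\cO(U_i)$, which we extend by $\partial_i\theta=0$. The bracket $[\partial_i,v]$ kills $K$, so it equals $-h_iv$ for some $h_i\in\cO(U_i)$. The derivation $\tilde\partial_i=\partial_i+\frac12h_i\theta\partial_\theta$ then satisfies
$$[\tilde\partial_i,D]=-\tfrac12h_iD.$$
On $U_1\cap U_2$, write $\partial_1-\partial_2=fv$. Taking the bracket with $v$ gives $h_1-h_2=v(f)$. Therefore $\tilde\partial_1-\tilde\partial_2=L_f$.

Glue the spectra of $\cO(U_1)[\theta,\delta]$ and $\cO(U_2)[\theta,\delta]$ by the automorphism
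$$\sigma=1-\tfrac12\delta S_f$$
of $\cO(U_1\cap U_2)[\theta,\delta]$, viewed as a map from the second chart to the first. By \eqref{eq:brackets}, it preserves the distribution generated by $D$. We obtain a deformation $X\in\SM_1(K[\delta])$ of $x$.

On the $i$th chart, consider the odd derivation $Q_i=S_1+\delta\tilde\partial_i$, which kills $\delta$. Using $\delta^2=0$ and \eqref{eq:brackets}, we find
$$\sigma Q_2\sigma^{-1}=Q_2-\tfrac12\delta[S_f,S_1]=Q_2+\delta L_f=Q_1.$$
So the $Q_i$ glue to an odd derivation $Q$ of $\cO_X$. It restricts to $\delta\partial$ on $K[\delta]$, and $[Q_i,D]$ is a multiple of $D$. Hence $1+\epsilon Q$ is an automorphism of $\cO_X[\epsilon]$ that preserves the superconformal structure, restricts to $a_\partial$ on $K[\delta]$, and is trivial modulo $\epsilon$. It identifies $a_\partial^*X$ with $b^*X$, as required.
\end{proof}

The line bundles that we need come from the flat connections $d+d(j^n)$ on the $j$-line, regarded as crystals. Here is a direct construction.

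\begin{lemma}\label{lem:exponential}
For each $n\geq1$, there is an even line bundle $\mathcal L_n$ on $\SM_1$ with the following property. For every odd loop over $\partial$ at a point $x\in\SM_1(K)$, the fibre of $\mathcal L_n$ has a generator $m$ with $\nabla m=\partial(j(x)^n)\,m$.
\end{lemma}

\begin{proof}
Let $X\in\SM_1(T)$. The family of genus one curves $X_{\bos}\to T_{\bos}$ has a $j$-invariant, which is a global section of $\cO_{T,0}/\cO_{T,1}^2$. Define a line bundle on $T$ with one local generator $[h]$ for each local lift $h\in\cO_{T,0}$ of $j^n$, subject to the relations
$$[h']=\exp(h'-h)\,[h].$$
The exponential makes sense because $h'-h$ is locally nilpotent. This construction is compatible with base change and with isomorphisms of families, so it defines $\mathcal L_n$.

Over $K[\delta]$, the only lift is $h=j(x)^n$. Set $m=[h]$. Its two pullbacks to $K[\delta,\epsilon]$ are $[h+\eta\,\partial h]$ and $[h]$. Since $[h+\eta\,\partial h]=(1+\eta\,\partial h)[h]$, we have $\nabla m=(\partial h)m$.
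\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
For $g\geq2$, the superstack $\SM_g$ is Deligne--Mumford, and this is the case already known from \cite{CV19,Pen26}.

Every family of genus zero is \'etale locally isomorphic to $\mathbb P^{1|1}$ with its standard superconformal structure. The automorphism supergroup $G$ of the latter is connected, with Lie superalgebra $\mathfrak{osp}(1|2)$; see \cite[Chapter 2]{Man91} and \cite[Section 5.1]{Wit19}. Thus $\SM_0=BG$. Since $\mathfrak{osp}(1|2)$ is generated by its odd part, Example~\ref{ex:BG} applies.

Let $g=1$. The odd infinitesimal automorphisms of the super Riemann surface attached to a spin curve $(C,L)$ form the space $H^0(C,L^{-1})$. For an even spin structure, $L$ is nontrivial of degree zero, so this space vanishes. The even component therefore has a bosonic quotient by Theorem~\ref{thm:main}.

Finally, let $K=\bC(t)$, let $\partial=d/dt$, and let $C$ be an elliptic curve over $K$ with $j(C)=t$. Lemma~\ref{lem:elliptic_loop} gives an odd loop over $\partial$ in the odd component. Along it, the line bundles $\mathcal L_n$ have $\lambda_n=nt^{n-1}$. A nontrivial $\bZ$-linear combination of these is a nonzero polynomial, whereas $\partial f/f$ vanishes at infinity for every $f\in K^\times$. By Corollary~\ref{cor:obstruction}(2), neither the odd component nor $\SM_1$ admits a bosonic quotient.
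\end{proof}

The last step uses the transcendence of the functions $\exp(t^n)$. It is specific to the algebraic category, and we make no claim about the analytification of $\SM_1$.

\subsection{Quotients by the odd line}

It remains to prove Theorem~\ref{thm:undecidable}. Let $\mathfrak l$ be a complex Lie algebra with generators $e_1,\dots,e_n$ and relators
\begin{equation}\label{eq:relators}
\rho_s(e)=\sum_i\lambda_s^ie_i+\sum_{i<j}\mu_s^{ij}[e_i,e_j]\qquad(1\leq s\leq m).
\end{equation}
Let $W$ be an odd vector space with basis $\xi_1,\dots,\xi_n$, and let $N$ be an even vector space with basis $\nu_1,\dots,\nu_m$. We make $A=\bC\oplus W\oplus N$ into a local superalgebra with an odd derivation $Q$ by setting
$$\xi_i\xi_j=\sum_s\mu_s^{ij}\nu_s\quad(i<j),\qquad Q\xi_i=\sum_s\lambda_s^i\nu_s,\qquad NW=N^2=Q(N)=0.$$
Since $Q^2=0$, the formula $\tau_\theta=1+\theta Q$ defines an action of $\bG_a^{0|1}$. Let $\cX_{\mathfrak l}=[\sSpec A/\bG_a^{0|1}]$. This superstack depends on the presentation of $\mathfrak l$. It has one point and finite diagonal. Since $Q$ kills $A_0=\bC\oplus N$, there is a morphism $\cX_{\mathfrak l}\to\Spec A_0$.

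\begin{proposition}\label{prop:lie}
With the notation above, the following hold.
\begin{enumerate}
\item If $\mathfrak l$ has no nonzero finite-dimensional quotient, then $\cX_{\mathfrak l}\to\Spec A_0$ is a bosonic quotient.
\item If $\mathfrak l$ has finite-dimensional representations whose images have arbitrarily large dimension, then $\cX_{\mathfrak l}$ has no bosonic quotient.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cY$ be an ordinary algebraic stack. By \eqref{eq:inclusion}, a morphism $\cX_{\mathfrak l}\to\cY$ consists of an object $y\in\cY(A_0)$ and an element $\varphi(\theta)\in H(A[\theta]_0)$, where $H=\Aut(y)$, such that
\begin{equation}\label{eq:cocycle}
\varphi(\theta+\theta')=\varphi(\theta)\cdot\tau_\theta(\varphi(\theta'))\quad\text{in }H(A[\theta,\theta']_0).
\end{equation}
This forces $\varphi(0)=1$. We have $A[\theta]_0=A_0\oplus\theta W$, and $\theta W$ is a square-zero ideal killed by $N$. By \eqref{eq:kernel}, we may write
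$$\varphi(\theta)=1+\theta\beta,\qquad\beta=\sum_i\xi_i\otimes M_i,$$
where the $M_i$ lie in the Lie algebra $\mathfrak h$ of the closed fibre $\bar H$ of $H$. Note that $\mathfrak h$ is finite-dimensional.

We claim that the $M_i$ satisfy the relations of $\mathfrak l$. Let $I=\theta W\oplus\theta'W\oplus\theta\theta'N$. All three terms of \eqref{eq:cocycle} are defined over the subring $A_0\oplus I$, and they are trivial modulo $I$. An inclusion of Artinian local rings with the same residue field induces an injection on the points of any algebraic space, as one sees in an \'etale chart. So \eqref{eq:cocycle} holds over $A_0\oplus I$. In this ring, $N\subseteq A_0$ is an ideal, and reducing modulo it gives an identity in $\bar H(\bC\oplus I)$.

Let $\operatorname{Dist}(\bar H)$ be the algebra of distributions supported at the identity, which contains $\mathfrak h$ as a Lie subalgebra. The kernel of $\bar H(\bC\oplus I)\to\bar H(\bC)$ embeds multiplicatively in $1+I\otimes\operatorname{Dist}(\bar H)$. There, \eqref{eq:cocycle} becomes
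\begin{align*}
1+(\theta+\theta')\beta&=(1+\theta\beta)(1+\theta'\beta+\theta'\theta\,Q\beta)\\
&=1+(\theta+\theta')\beta+\theta'\theta\,(Q\beta+\beta^2).
\end{align*}
By the definitions of $A$ and $Q$, we have $Q\beta+\beta^2=\sum_s\nu_s\otimes\rho_s(M)$. This proves the claim.

Under the hypothesis of (1), the homomorphism $\mathfrak l\to\mathfrak h$ given by $e_i\mapsto M_i$ is zero. So $\varphi=1$ for every morphism $\cX_{\mathfrak l}\to\cY$. Isomorphisms between such morphisms are then just isomorphisms in $\cY(A_0)$. Hence $\cY(A_0)\to\Hom(\cX_{\mathfrak l},\cY)$ is an equivalence.

For (2), let $e_i\mapsto M_i$ be a representation of dimension $r$. The same computation, now with matrices, shows that $1+\theta\beta$ satisfies \eqref{eq:cocycle} in $\GL_r$. It defines an even vector bundle $E$ on $\cX_{\mathfrak l}$. Consider the homomorphism $A\to\bC[\delta]$ that sends $\xi_i$ to $\delta$ and kills $N$ and the other $\xi_j$. It kills the image of $Q$, so it is a fixed point of the action, and $\theta=\epsilon$ is an automorphism of it. This gives $n$ odd loops at the closed point, over the zero derivation, with $\nabla_i^E=M_i$. We conclude by Corollary~\ref{cor:obstruction}(1).
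\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Let $\Gamma$ be a finitely presented group. Proposition~\ref{prop:groups} produces a finite presentation, with rational coefficients, of a Lie algebra $\mathfrak l$. We bring it to the form \eqref{eq:relators} by repeatedly adding a generator $z$ and a relator $z-[z',z'']$ to replace an innermost bracket. The resulting $A$ and $Q$ are defined over $\bQ$ and can be computed from the presentation of $\Gamma$.

By Propositions~\ref{prop:lie} and~\ref{prop:groups}, $\cX_{\mathfrak l}$ admits a bosonic quotient if and only if $\Gamma$ has no nontrivial finite quotient. Bridson and Wilton proved that no algorithm decides whether a finitely presented group has a nontrivial finite quotient \cite[Theorem A]{BW15}. This proves the algebraic case. The analytic case follows in the same way from Proposition~\ref{prop:analytic}.
\end{proof}

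\appendix

\section{Finite-dimensional quotients of Lie algebras}\label{sec:lie}

This appendix transfers the problem of finite quotients from groups to Lie algebras. As in the Adian--Rabin construction \cite{Rab58}, we arrange that the vanishing of one element makes the whole object collapse.

\begin{proposition}\label{prop:groups}
There is an algorithm that takes a finite presentation of a group $\Gamma$ and returns a finite presentation, with rational coefficients, of a complex Lie algebra $\mathfrak l$ with the following properties.
\begin{enumerate}
\item If $\Gamma$ has no nontrivial finite quotient, then $\mathfrak l$ has no nonzero finite-dimensional quotient.
\item Otherwise, $\mathfrak l$ has finite-dimensional representations whose images have arbitrarily large dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a unital associative algebra $B$ with these two properties. Let $\gamma_1,\dots,\gamma_d$ be the generators of $\Gamma$. Let $B$ be obtained from $\bC[\Gamma]$ by freely adjoining noncommuting elements $b_1,\dots,b_d,u$ and imposing the relation
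\begin{equation}\label{eq:unit}
\sum_i(\gamma_i-1)b_i=1.
\end{equation}
In a nonzero finite-dimensional quotient of $B$, some $\gamma_i$ differs from $1$. Finitely generated linear groups are residually finite \cite{Mal40}, so $\Gamma$ then has a nontrivial finite quotient.

Conversely, suppose that $\Gamma$ has a nontrivial finite quotient. Then it has a nontrivial irreducible finite-dimensional representation $V_0$. The subspace $\sum_i(\gamma_i-1)V_0$ is a nonzero subrepresentation, so it equals $V_0$. Hence \eqref{eq:unit} can be solved in $\End(V_0)$, and therefore in $\End(V)$ for any direct sum $V$ of copies of $V_0$. Let $u$ act on $V$ with distinct eigenvalues. The image of $B$ in $\End(V)$ then has dimension at least $\dim V$.

Now write $B=\bC\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_m)$, where the $r_s$ have rational coefficients. Let $\mathfrak l$ be generated by a copy of $\mathfrak{sl}_4$, with its usual bracket, and by elements $p_i,q_i$ for $1\leq i\leq n$. With the abbreviations $y_i=[p_i,E_{31}]$ and $z_i=[q_i,E_{42}]$, we impose the relations
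\begin{gather*}
[E_{11}-E_{33},p_i]=2p_i,\qquad[E_{22}-E_{44},q_i]=2q_i,\\
[y_i,z_j]=0,\qquad[y_i+z_i,E_{12}]=0,\qquad r_s(\ad y_1,\dots,\ad y_n)E_{12}=0.
\end{gather*}

For (1), let $\mathfrak g$ be a finite-dimensional quotient of $\mathfrak l$. Define a linear map
$$\psi\colon\bC\langle x_1,\dots,x_n\rangle\longrightarrow\mathfrak g,\qquad\psi(w)=w(\ad y_1,\dots,\ad y_n)E_{12}.$$
The relations give $\psi(x_iw)=[y_i,\psi(w)]$ and $\psi(wx_i)=-[z_i,\psi(w)]$. So $\ker\psi$ is a two-sided ideal of finite codimension that contains every $r_s$. Since $B$ has no nonzero finite-dimensional quotient, we get $E_{12}=\psi(1)=0$ in $\mathfrak g$. As $\mathfrak{sl}_4$ is simple, its image in $\mathfrak g$ is zero. The first two relations then give $p_i=q_i=0$, and so $\mathfrak g=0$.

For (2), let $V$ be one of the $B$-modules constructed above. In $\End(\bC^4\otimes V)$, send $\mathfrak{sl}_4$ to $\mathfrak{sl}_4\otimes1$, and set $p_i=E_{13}\otimes x_i$ and $q_i=E_{24}\otimes x_i$. Then
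$$y_i=(E_{11}-E_{33})\otimes x_i,\qquad z_i=(E_{22}-E_{44})\otimes x_i.$$
Hence $[y_i,z_j]=0$, and for $w\in\End(V)$ we have
$$[y_i,E_{12}\otimes w]=E_{12}\otimes x_iw,\qquad[z_i,E_{12}\otimes w]=-E_{12}\otimes wx_i.$$
So all the relations hold. The image of $\mathfrak l$ contains $E_{12}\otimes w$ for every $w$ in the image of $B$. Its dimension is therefore at least $\dim V$, which can be arbitrarily large.
\end{proof}

\section{Complex analytic superstacks}\label{sec:analytic}

The problem in \cite{CV19} was posed for complex superstacks. These are stacks on complex analytic superspaces with a smooth atlas and a representable separated diagonal. Formula \eqref{eq:inclusion} and Definition~\ref{def:quotient} make sense in this setting. Superschemes that are finite over $\bC$ are also complex superspaces. So the superstack of Example~\ref{ex:product}, the superstacks $\cX_{\mathfrak l}$, and the even vector bundles and odd loops that we constructed on them are all defined analytically.

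\begin{proposition}\label{prop:analytic}
Corollary~\ref{cor:obstruction}(1) with $K=\bC$, Example~\ref{ex:product} with $k=\bC$, and Proposition~\ref{prop:lie} hold for complex superstacks. In particular, the inclusion of complex stacks into complex superstacks has no left adjoint.
\end{proposition}

\begin{proof}
Let $\cY$ be an ordinary complex stack with a smooth atlas $p\colon V\to\cY$, and let $y\in\cY(\bC)$. The fibre $P$ of $p$ over $y$ is a nonempty complex manifold. It classifies pairs $(v,\alpha\colon y\to p(v))$. Fix a point $o\in P$. An odd loop $\varphi_i$ at $y$ over the zero derivation is an automorphism of $y$ over $\bC[\eta]$ that is trivial modulo $\eta$. It acts on $P\times\Spec\bC[\eta]$ by $(v,\alpha)\mapsto(v,\alpha\circ\varphi_i)$, and so defines a holomorphic vector field $D_i$ on $P$. The identities \eqref{eq:lift} hold by construction.

Let $E$ be a vector bundle on $\cY$ with connection matrices $M_i$. As in Proposition~\ref{prop:solutions}, a frame of $p^*E$ near the image of $o$ gives $g\in\GL_r(\cO_{P,o})$ with $D_ig+M_ig=0$. Taking brackets, we see that every $M$ in the Lie algebra generated by the $M_i$ satisfies $Dg+Mg=0$ for some vector field $D$. Then
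$$M=-(Dg)(o)\,g(o)^{-1},$$
and the right-hand side depends only, and linearly, on the value of $D$ at $o$. So this Lie algebra has dimension at most $\dim_oP$, which proves Corollary~\ref{cor:obstruction}(1).

Example~\ref{ex:product} and Proposition~\ref{prop:lie}(2) follow as before. The proof of Proposition~\ref{prop:lie}(1) only uses Artinian points of $\Aut(y)$ and the finite dimension of its Lie algebra. It applies without change when $\Aut(y)$ is a complex space.
\end{proof}

\end{document}
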